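\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\gin}{\operatorname{gin}}
\newcommand{\up}{\rightsquigarrow}

\begin{document}

\title[Hilbert schemes under bounds on regularity]{Connected components of Hilbert schemes under bounds on regularity}
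\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraically closed field of any characteristic. We prove that the subschemes of $\PP^n_K$ with a given Hilbert polynomial and Castelnuovo-Mumford regularity at most $m$, or exactly $m$, form a connected subset of the Hilbert scheme. More generally, we determine the connected components of the open set where a scheme and its general linear sections are $t$-normal from prescribed degrees on. They are classified by the Hilbert functions of these sections in those degrees.

Each component contains a scheme with largest cohomology table, and it stays connected when lower bounds are imposed on the cohomology and on the Hilbert function. In contrast, confining the Betti table to a staircase with two corners can split a Hilbert function stratum into arbitrarily many components.
\end{abstract}

\keywords{Hilbert scheme, connectedness, Castelnuovo-Mumford regularity, Hilbert function, general linear section, Borel ideal}
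\subjclass[2020]{14C05, 13D40, 13D45, 13P10}
\maketitle

\section*{Introduction}

We study open subsets of the Hilbert scheme $\Hilb$ of subschemes $X\subset\PP^n_K$ with Hilbert polynomial $p$ that are defined by the vanishing of cohomology. The field $K$ is algebraically closed, of arbitrary characteristic. The main example is the locus where the Castelnuovo-Mumford regularity $\reg(X)$ is at most $m$. Its equations are found in \cite{BBR}, and the values of $m$ for which it is non-empty are determined in \cite{CLMR}.

Hartshorne \cite{Ha} proved that $\Hilb$ is connected, and his theorem has several refinements. Connectedness persists if the Hilbert function $H_X$ is bounded from above (Gotzmann \cite{Go2}), if it is fixed (Pardue \cite{Pa}, Mall \cite{Ma}), and, in characteristic zero, if the numbers $h^i(\cI_X(t))$ are bounded from below (Fumasoli \cite{Fu}). These results are obtained by specializing towards ideals of lexicographic type, which makes the cohomology grow. Vanishing conditions go in the opposite direction. Thus we ask: \emph{is the locus of bounded regularity connected and, more generally, what are the connected components of the loci on which cohomology vanishes in large degrees?}

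For the regularity the answer is the following. We write $f\preceq g$ if $f(t)\le g(t)$ for all $t$, and we count the empty set as connected.

\begin{thmA}
For all integers $a\le b$ and all functions $f,g:\mathbb N\to\mathbb Z$, the set
\[
\{X\in\Hilb\ :\ a\le\reg(X)\le b,\quad f\preceq H_X\preceq g\}
\]
is connected. In particular, the loci $\{\reg(X)\le m\}$ and $\{\reg(X)=m\}$ are connected.
\end{thmA}

For the general statement, let $X_k$ be the section of $X$ by a general linear space of codimension $k$, and call a scheme $Y$ \emph{$t$-normal} if $H^1(\cI_Y(t))=0$. Given any sequence $\nu=(\nu_0,\dots,\nu_{n-1})$ of integers $\ge-1$, let
\[
\cU(\nu):=\{X\in\Hilb\ :\ X_k\text{ is $t$-normal for all $k$ and all }t\ge\nu_k\}.
\]
Suitable choices of $\nu$ bound from above the regularity, the projective dimension, the shape of the Betti table, or the regularities of the sections $X_k$ (Lemma \ref{dictionary}). We call $\cW\subseteq\Hilb$ \emph{increasing} if, together with $X$, it contains every $Y\in\Hilb$ such that $h^i(\cI_Y(t))\ge h^i(\cI_X(t))$ for all $i\geq 0$ and all $t$.

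\begin{thmB}
Two points $X,Y$ of $\cU(\nu)$ lie in the same connected component if and only if
\[
H_{X_k}(t)=H_{Y_k}(t)\quad\text{for all $k$ and all }t\ge\nu_k .
\]
Moreover, for every connected component $\cC$ of $\cU(\nu)$:
\begin{enumerate}[(i)]
\item one point of $\cC$ maximizes all the numbers $h^i(\cI_X(t))$;
\item the Hilbert functions of the points of $\cC$ form a lattice;
\item $\{X\in\cC\cap\cW: f\preceq H_X\}$ is connected, for every increasing set $\cW$ and every function $f$.
\end{enumerate}
\end{thmB}

In both theorems, any two points of the sets said to be connected are joined inside them by a chain of rational curves, not necessarily complete. For large $\nu$ we have $\cU(\nu)=\Hilb$, and (iii) contains the connectedness statements recalled above, in every characteristic. For other $\nu$ the sections $X_k$ are really needed. Example \ref{many} gives surfaces in $\PP^4$ that have the same Hilbert function and lie in arbitrarily many components of one set $\cU(\nu)$.

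The closest earlier work is that of Mall \cite{Ma}. His curves join Borel sets of one fixed degree to a growth-height-lexicographic set, so they respect a single upper bound on the regularity. Accordingly, we do not claim as new the case of Theorem A in which the characteristic is zero and the Hilbert function is fixed. The extremal ideals for such a single bound are also studied by Murai \cite{Mu}, and (i) is modelled on Sbarra's bounds \cite{Sb}. The new points are the classification of the components for arbitrary $\nu$, the two-sided conditions, and the freedom of the characteristic.

Our main tool is an \emph{exchange} of terms that joins two strongly stable ideals by a pencil of binomial ideals (Theorem \ref{exchange}). Pencils of this kind appear in \cite{Ma,PS,KL}. Here the terms are selected in such a way that at most one of the functions $H_{X_k}$ changes, and only in degrees that we control. Repeated exchanges end at an ideal which can be rebuilt, one hyperplane section at a time, from the data in Theorem B.

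Section 1 fixes the notation. In section 2 we show that these data are locally constant. In section 3 we reduce to strongly stable ideals, and in section 4 we construct the exchanges. Section 5 describes the ideals where they stop. Section 6 contains the proofs of the main results. Appendix A gives an algorithm and examples.

\section{General setting}

Let $S=K[x_0,\dots,x_n]$, with $x_0<\dots<x_n$, and $S^{(k)}:=K[x_k,\dots,x_n]$. We fix a non-zero Hilbert polynomial $p$ of degree $<n$. Points of $\Hilb$ are closed points, and we identify them with saturated ideals. By \cite{Go1} there is an integer $r$, the Gotzmann number, such that all these ideals are $r$-regular. Each of them is therefore determined by its component of degree $r$, which has codimension $p(r)$. Hilbert functions vanish in negative degrees, and $\Delta h(t):=h(t)-h(t-1)$.

For a term $u=x_0^{u_0}\cdots x_n^{u_n}$ we let $u^{>k}:=\prod_{j>k}x_j^{u_j}$. For terms of arbitrary degrees, $u<v$ means that $u_j<v_j$ at the largest index $j$ where the exponents differ. A subset of a set of terms $B$ is \emph{initial} in $B$ if its elements are smaller than all the other elements of $B$. To \emph{raise} a term $u$ means to replace it by $ux_j/x_i$, with $i<j$ and $x_i\mid u$. A monomial ideal is \emph{strongly stable} if its set of terms is closed under raising.

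The \emph{cohomology table} of $X$ is $c(X):=(h^i(\cI_X(t)))_{i\ge0,\,t\in\mathbb Z}$. Tables are compared entry by entry. If $c(X)\le c(Y)$, then $H_X\succeq H_Y$, $\reg(X)\le\reg(Y)$ and $\depth S/I_X\ge\depth S/I_Y$.

\section{Linear sections and Castelnuovo-Mumford regularity}

Let $X=X_0\supseteq X_1\supseteq\dots\supseteq X_n=\emptyset$ be the sections of $X$ by a general flag, with $X_k\subset\PP^{n-k}$. We write $H_k$ for the Hilbert function of $X_k$, which is zero if $X_k$ is empty, and we let
\[
\delta_k(t):=\Delta H_k(t)-H_{k+1}(t)\qquad(0\le k<n,\ t\ge0).
\]

\begin{lemma}\label{delta}
$X\in\cU(\nu)$ if and only if $\delta_k(t)=0$ for all $k$ and all $t>\nu_k$.
\end{lemma}

\begin{proof}
By the exact sequence
\begin{equation}\label{restriction}
0\to\cI_{X_k}(t-1)\to\cI_{X_k}(t)\to\cI_{X_{k+1}}(t)\to0,
\end{equation}
the kernel of $H^1(\cI_{X_k}(t-1))\to H^1(\cI_{X_k}(t))$ has dimension $\delta_k(t)$. These groups vanish for $t\gg0$, and the statement follows.
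\end{proof}

\begin{lemma}\label{dictionary}
For $m\ge1$ and $0\le k<n$, the following are equivalent:
\begin{enumerate}[(a)]
\item $X_0,\dots,X_k$ are $t$-normal for all $t\ge m-1$;
\item $H^i(\cI_X(t))=0$ for $1\le i\le k+1$ and $t\ge m-i$;
\item $\beta_{i,i+j}(I_X)=0$ for $i\ge n-1-k$ and $j>m$.
\end{enumerate}
In particular, $\cU(m-1,\dots,m-1)=\{X:\reg(X)\le m\}$. Moreover, $\depth S/I_X\ge k+2$ if and only if $\delta_0=\dots=\delta_k=0$.
\end{lemma}

\begin{proof}
We prove (a)$\Leftrightarrow$(b) by induction on $k$, the case $k=0$ being trivial. By \eqref{restriction}, condition (b) for $(X,k)$ implies (b) for $(X_1,k-1)$. Conversely, the latter makes $H^{i+1}(\cI_X(t-1))\to H^{i+1}(\cI_X(t))$ injective for $1\le i\le k$ and $t\ge m-i$, and Serre vanishing applies. The equivalence (b)$\Leftrightarrow$(c) is a known consequence of local duality \cite{BCP,Tr}. Finally, $\delta_j=0$ means that the restriction of $I_{X_j}$ to a general hyperplane is saturated, which gives the last assertion.
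\end{proof}

From now on $\nu$ is fixed, and $\cU:=\cU(\nu)$. This set is stable under $\mathrm{GL}_{n+1}$.

\begin{definition}
The \emph{tail} of $X\in\cU$ is the collection of the integers $H_k(t)$, for $0\le k<n$ and $t\ge\nu_k$. We also let
\[
\mu_0:=\nu_0,\qquad \mu_k:=\min\{\nu_k,\ \nu_{k-1}+1\}\quad(0<k<n).
\]
\end{definition}

\begin{remark}\label{mu}
The tail determines $H_k(t)$ for every $t\ge\mu_k$. Indeed, if $k>0$ and $t>\nu_{k-1}$, then $H_k(t)=H_{k-1}(t)-H_{k-1}(t-1)$ by Lemma \ref{delta}.
\end{remark}

\begin{proposition}\label{open}
The set $\cU$ is open in $\Hilb$, and the tail is locally constant on it.
\end{proposition}

\begin{proof}
Consider the pairs $(X,\Lambda_\bullet)$, where $X\in\Hilb$ and $\Lambda_\bullet$ is a flag indexed by codimension, such that $\Lambda_{k+1}$ contains no associated point of $Y_k:=X\cap\Lambda_k$, for every $k$. By the local criterion of flatness, these pairs form an open set, over which each $Y_k$ varies in a flat family with Hilbert polynomial $\Delta^kp$. Let $\mathcal V$ be the subset where every $Y_k$ is $t$-normal for $t\ge\nu_k$. By Gotzmann's bound only finitely many $t$ matter, so $\mathcal V$ is open.

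On $\mathcal V$ and for $t\ge\nu_k$ we have $H_{Y_k}(t)=h^0(\mathcal O_{Y_k}(t))$. The left side is lower semicontinuous and the right side is upper semicontinuous, so both are locally constant. The projection $\mathcal V\to\Hilb$ is open, with irreducible fibres and image $\cU$. Both assertions follow.
\end{proof}

\section{Borel ideals and ascending chains}

Let $I\in\Hilb$ be Borel-fixed, for instance strongly stable, and let $I^{[k]}:=I:x_k^\infty$. We have $I^{[k]}=I:(x_k,\dots,x_n)^\infty$ by \cite[Proposition 15.24]{Ei}. Hence
\[
I=I^{[0]}\subseteq I^{[1]}\subseteq\dots\subseteq I^{[n]}=S,
\]
and a term $u$ belongs to $I^{[k]}$ if and only if $u^{>k}$ does. If $I$ is strongly stable, so is every $I^{[k]}$. For $0\le k<n$ we let
\[
B_k:=\{\text{terms of }I^{[k+1]}\cap S^{(k+1)}\},\qquad A_k:=B_k\setminus I^{[k]}.
\]
The set $A_k$ is finite, and it is a basis of the free $K[x_0,\dots,x_k]$-module $I^{[k+1]}/I^{[k]}$.

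The flag of the spaces $\{x_0=\dots=x_{k-1}=0\}$ has a dense orbit under the Borel group, so it is general for $I$. The corresponding sections have saturated ideals $I^{[k]}\cap S^{(k)}$. Therefore
\begin{equation}\label{count}
\begin{aligned}
H_k(t)&=\#\{\text{terms }u\in S^{(k+1)}: u\notin I^{[k]},\ \deg u\le t\},\\
\delta_k(t)&=\#\{u\in A_k:\deg u=t\}.
\end{aligned}
\end{equation}

For any $J\in\Hilb$, let $\gin(J)$ be its generic initial ideal for the degree reverse lexicographic order. It is Borel-fixed and saturated. It has the same functions $H_k$ and the same regularity as $J$, because in general coordinates this initial ideal commutes with saturation and with restriction to the last coordinate hyperplane (\cite{BS}, \cite[Chapter 15]{Ei}).

\begin{definition}
A \emph{step} from $X$ to $Y$ is a morphism $\gamma:C\to\cU$, with $C$ open in $\PP^1$, together with points $s,s'\in C$ such that $\gamma(s)=X$, $\gamma(s')=Y$, and $c(\gamma(s''))=c(X)$ for all $s''\ne s'$. We write $X\up Y$ if there is a finite sequence of steps from $X$ to $Y$, and we call this sequence an \emph{ascending chain}.
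\end{definition}

By semicontinuity, every point $Z$ on an ascending chain from $X$ to $Y$ satisfies
\begin{equation}\label{between}
c(X)\le c(Z)\le c(Y).
\end{equation}
The next lemma produces steps. The use of sequentially Cohen-Macaulay filtrations for this purpose comes from \cite{Fu}.

\begin{lemma}\label{deform}
Let $I\in\cU$ be Borel-fixed and let $z\ne1$ be a Laurent monomial of degree $0$. Let $\theta:S\to S$ be a $K$-linear map sending each term $u$ either to $0$ or to $zu$. Assume that $(1+s\theta)I^{[k]}$ is an ideal for all $k$ and all $s\in K$. Then every $I(s):=(1+s\theta)I$ is saturated, belongs to $\cU$, and has the cohomology table of $I$.
\end{lemma}

\begin{proof}
The map $\theta$ is nilpotent in each degree, so $1+s\theta$ is bijective and the $I(s)$ form a flat family. Its members with $s\ne0$ are conjugate under the diagonal torus. As $\cU$ is open and torus-stable, they define points of $\cU$.

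The Hilbert function of $M_k(s):=(1+s\theta)I^{[k+1]}/(1+s\theta)I^{[k]}$ does not depend on $s$. In each degree, the dimension of $M_k(s)/(x_0,\dots,x_k)M_k(s)$ is upper semicontinuous in $s$ and constant for $s\neq0$. So $M_k(s)$ is, as a graded $K[x_0,\dots,x_k]$-module, a quotient of the free module $M_k(0)$. Comparing Hilbert functions, it is isomorphic to $M_k(0)$ over this ring.

Thus $S/I(s)$ has a filtration whose successive quotients $M_k(s)$ are zero or Cohen-Macaulay of dimension $k+1$. The long exact sequences of local cohomology give $H^0_{\mathfrak m}(S/I(s))=0$ and $H^{k+1}_{\mathfrak m}(S/I(s))\cong H^{k+1}_{\mathfrak m}(M_k(s))$. The Hilbert functions of these modules do not depend on $s$. Together with the Hilbert function of $S/I(s)$, they determine the cohomology table.
\end{proof}

\begin{proposition}\label{stable}
For every $X\in\cU$ there is a strongly stable $I\in\cU$ with Hilbert function $H_X$ such that $X\up I$.
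\end{proposition}

\begin{proof}
A line of matrices gives a step from $X$ to a general translate of $X$. A one-parameter subgroup then gives a step to $I:=\gin(I_X)$, which lies in $\cU$ by Lemma \ref{delta}. In characteristic zero $I$ is strongly stable. In general we use distractions, as in \cite{Ha,Pa}.

Suppose that $u_0\in I$ is a term and that its raising $u_0x_j/x_i$ is not in $I$. Let $\theta(u):=ux_j/x_i$ if $x_i\mid u$, and $\theta(u):=0$ otherwise. Then $x_l(1+s\theta)u=(1+s\theta)(x_lu)$, unless $l=i$ and $x_i\nmid u$. In that case
\[
x_i(1+s\theta)u=(1+s\theta)(x_iu-sx_ju).
\]
So $1+s\theta$ maps monomial ideals to ideals, and Lemma \ref{deform} gives $I\up I(1)\up\gin(I(1))$. The Hilbert function is unchanged.

Expand the wedge product of the forms $u+\theta u$, where $u$ runs over the terms of $I_r$. Since $I(1)_r\ne I_r$, it involves a wedge product of terms that is larger, for the reverse lexicographic order, than that of $I_r$. The generic initial ideal corresponds to the largest such product occurring in any system of coordinates \cite[Theorem 15.18]{Ei}. Hence $\gin(I(1))_r$ is strictly larger than $I_r$ in this order, and the construction can be repeated only finitely many times.
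\end{proof}

\section{Exchanges}

In this section $I\in\cU$ is strongly stable. The \emph{index} of a pair of distinct terms of the same degree is the least $w$ such that their exponents of $x_w$ differ. Note that $w<n$.

\begin{definition}\label{admissible}
Let $a<b$ be terms of the same degree, with $a\in I$ and $b\notin I$, and let $w$ be their index. The pair $(a,b)$ is \emph{admissible} for $I$ if one of the following holds:
\begin{enumerate}
\item[(A1)] $b\in I^{[w]}$;
\item[(A2)] $b\in I^{[w+1]}$ and $\deg b^{>w}<\deg a^{>w}\le\mu_w$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{choice}
Suppose that $I$ has an admissible pair, and let $w$ be the largest index of such a pair. Then there are terms $\alpha<\beta$ of the same degree, with $\alpha\in S^{(w+1)}$ and $\beta\in x_wS^{(w)}$, such that
\[
G:=\{\text{terms }g\in K[x_0,\dots,x_w]:\ \alpha g\in I,\ \beta g\notin I\}
\]
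is non-empty and, for every $g\in G$:
\begin{enumerate}[(i)]
\item $(\alpha g,\beta g)$ is admissible;
\item $\alpha g\,x_i/x_j\notin I$, if $i<j$, $w<j$ and $x_j\mid\alpha$;
\item $\beta g\,x_j/x_i\in I$, if $i<j$, $w<j$ and $x_i\mid\beta g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the admissible pairs of index $w$, choose $(a,b)$ so that first $e:=|a_w-b_w|$ is minimal, then $a^{>w}$ is minimal, and then $b^{>w}$ is maximal.

We claim that $b_w>a_w$. Otherwise (A2) fails, so $b\in I^{[w]}$. Let $j$ be the least index with $b_j>a_j$, and let $a':=ax_j/x_w$. As $j>w$, we have $a'\in I$, and hence $a'\neq b$. The choice of $j$ then gives $a'<b$. So $(a',b)$ satisfies (A1), and it has either a larger index, or index $w$ and a smaller $e$. This is a contradiction.

Let $\alpha:=a^{>w}$ and $\beta:=b^{>w}x_w^e$. Then $a/\alpha=b/\beta\in G$. Conditions (A1) and (A2) only involve the variables $x_j$ with $j>w$, so (i) holds. In particular $\beta\in I^{[w+1]}$.

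By strong stability, the cases $i<w$ of (ii) and (iii) follow from the case $i=w$. Assume that (ii) or (iii) fails for some $i\ge w$, and let $(a',b')$ be respectively
\[
(\alpha g\,x_i/x_j,\ \beta g)\qquad\text{or}\qquad(\alpha g,\ \beta g\,x_j/x_i).
\]
Then $a'<b'$, $a'\in I$ and $b'\in I^{[w+1]}\setminus I$. Moreover, $b'\in I^{[w]}$ if $\beta\in I^{[w]}$. If $i=w$ and $e=1$, this pair has index $>w$ and satisfies (A1), which is impossible. In the remaining cases its index is $w$ and $\deg (b')^{>w}<\deg (a')^{>w}\le\deg\alpha$, so it is admissible. If $i=w$, it has a smaller $e$. If $i>w$, it has the same $e$, and either $(a')^{>w}<\alpha$, or $(a')^{>w}=\alpha$ and $(b')^{>w}>b^{>w}$. Each case contradicts the choice of $(a,b)$.
\end{proof}

\begin{theorem}[Exchange]\label{exchange}
Suppose that $I$ has an admissible pair. Then $I\up J$, for a strongly stable ideal $J\in\cU$ such that $J_r$ is obtained from $I_r$ by replacing some terms, at least one, by larger terms. If $I$ has an admissible pair of positive index, then $J$ has the Hilbert function of $I$.
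\end{theorem}

\begin{proof}
Take $w,\alpha,\beta,G$ as in Lemma \ref{choice}, and let $I^\circ$ be the span of the terms of $I$ outside $\alpha G$. Call a term $v$ a \emph{$j$-successor} of $u$ if $v=x_ju$, or $v=ux_j/x_i$ with $i<j$.

\emph{The space $I^\circ$ is a strongly stable ideal.} Suppose that $\alpha g$, with $g\in G$, is a $j$-successor of a term $u\in I$. We must show that $u\in\alpha G$. If $j>w$, we contradict Lemma \ref{choice}(ii); when $\alpha g=x_ju$, apply it to $x_wu$. If $j\le w$, then $u=\alpha g'$ and $g$ is a $j$-successor of $g'$. As $\beta g\notin I$, we get $\beta g'\notin I$, so $g'\in G$.

\emph{The pencil.} Let $g\in G$. If $j>w$, every $j$-successor of $\alpha g$ or of $\beta g$ lies in $I$, by Lemma \ref{choice}(iii) and because $x_w\mid\beta$. Its part in the variables $x_{w+1},\dots,x_n$ is larger than $\alpha$, so it lies in $I^\circ$. If $j\le w$ and $g'$ is a $j$-successor of $g$, then either $g'\in G$, or both $\alpha g'$ and $\beta g'$ lie in $I^\circ$. It follows that
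\[
I(\lambda:s):=I^\circ+\langle\,\lambda\,\alpha g+s\,\beta g\ :\ g\in G\,\rangle
\]
is an ideal for every $(\lambda:s)\in\PP^1$, and that $I':=I(0:1)$ is strongly stable. All these ideals have the Hilbert function of $I=I(1:0)$, so they define a morphism $\PP^1\to\Hilb$. Let $J$ be the saturation of $I'$.

\emph{The members with $\lambda\ne0$.} Define $\theta(\alpha g):=\beta g$ for all terms $g\in K[x_0,\dots,x_w]$, and $\theta:=0$ on the other terms. Then $I(1:s)=(1+s\theta)I$. The map $\theta$ is $K[x_0,\dots,x_w]$-linear, so $(1+s\theta)I^{[k]}=I(1:s):x_k^\infty$ for $k\le w$. For $k>w$ we have $\beta\in I^{[k]}$, so $(1+s\theta)I^{[k]}=I^{[k]}$. Thus Lemma \ref{deform} applies, and the pencil is a step as soon as $J\in\cU$.

\emph{The ideal $J$ lies in $\cU$.} A term $u$ belongs to $J^{[k]}$ if and only if $ux_k^N\in I'$ for $N\gg0$. For $k>w$, this gives $J^{[k]}=I^{[k]}$. For $k<w$, the terms of $J^{[k]}\cap S^{(k+1)}$ arise from those of $I^{[k]}\cap S^{(k+1)}$ by replacing $\alpha g$ by $\beta g$, whenever $gx_k^N\in G$ for $N\gg0$. This preserves degrees. By \eqref{count}, the function $H_k$ is therefore unchanged for every $k\ne w$.

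If $\beta\in I^{[w]}$, then $J^{[w]}=I^{[w]}$ as well, and we conclude by Lemma \ref{delta}. Otherwise (A2) holds, and the terms of $J^{[w]}\cap S^{(w+1)}$ arise from those of $I^{[w]}\cap S^{(w+1)}$ by replacing $\alpha$ by $\beta^{>w}$. So $H_w(t)$ changes only for $\deg\beta^{>w}\le t<\deg\alpha$. Hence $\delta_w(t)$ changes only for $t\le\deg\alpha$, and, if $w>0$, $\delta_{w-1}(t)$ changes only for $t<\deg\alpha$. Since $\deg\alpha\le\mu_w$, Lemma \ref{delta} gives $J\in\cU$.

Finally, $x_0G\subseteq G$ because $I$ is saturated, so $J\ne I$ and $J_r\ne I_r$. Both $I'_r$ and $J_r$ have codimension $p(r)$, so $J_r=I'_r$ has the required form. If $w>0$, we have seen that $H_0$ is unchanged.
\end{proof}

\section{Terminal ideals and their Hilbert functions}

\begin{definition}
A strongly stable ideal $I\in\cU$ is \emph{terminal} if it has no admissible pair. It is \emph{almost terminal} if it has no admissible pair of positive index.
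\end{definition}

\begin{lemma}\label{segments}
Let $I$ be almost terminal and $0\le k<n$.
\begin{enumerate}[(i)]
\item For every $t$, the terms of $A_k$ of degree $t$ are initial among the terms of $B_k$ of degree $t$.
\item If $k>0$ or $I$ is terminal, the terms of $A_k$ of degree $\le\mu_k$ are initial among the terms of $B_k$ of degree $\le\mu_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $a\in B_k\setminus A_k$ and $b\in A_k$ satisfy $a<b$, and take $N\gg0$.

If $\deg a=\deg b$, then $(ax_k^N,bx_k^N)$ has index $>k$ and is admissible by (A1). This proves (i).

For (ii), suppose that both degrees are at most $\mu_k$, and let $e:=\deg a-\deg b$. If $e>0$, then $(ax_k^N,bx_k^{N+e})$ has index $k$ and is admissible by (A2), against the hypothesis. If $e\le0$, the term $a':=ax_{k+1}^{-e}$ lies in $B_k\setminus A_k$, has the degree of $b$, and satisfies $a'\le b$. This contradicts (i).
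\end{proof}

\begin{proposition}\label{unique}
Let $I,J\in\cU$ be almost terminal ideals with the same tail. Then $I^{[1]}=J^{[1]}$. If moreover they have the same Hilbert function, or both are terminal, then $I=J$.
\end{proposition}

\begin{proof}
We recover $I^{[k]}$ from the tail by descending induction, starting from $I^{[n]}=S$. The ideal $I^{[k+1]}$ determines $B_k$ and $H_{k+1}$. By \eqref{count}, the number of terms of $A_k$ of degree $\le t$ is
\begin{equation}\label{N}
N_k(t)=H_k(t)-\sum_{s\le t}H_{k+1}(s).
\end{equation}
By Remark \ref{mu}, this number is known for every $t\ge\mu_k$. If $k>0$ or $I$ is terminal, Lemma \ref{segments}(ii) determines $A_k$ in degrees $\le\mu_k$, and Lemma \ref{segments}(i) determines it in each higher degree. Then $I^{[k]}$ is the ideal generated by $B_k\setminus A_k$. If the whole function $H_0$ is known, Lemma \ref{segments}(i) alone determines $A_0$.
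\end{proof}

Fix the tail $\tau$ of a point of $\cU$. Let $F(\tau)$ be the finite set of the Hilbert functions of the points of $\cU$ with tail $\tau$.

\begin{corollary}\label{reach}
For every $h\in F(\tau)$ there is a unique almost terminal ideal $L_h$ with tail $\tau$ and Hilbert function $h$. There is a unique terminal ideal $L(\tau)$ with tail $\tau$. Every $X\in\cU$ with tail $\tau$ satisfies $X\up L_{H_X}\up L(\tau)$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{stable}, and then Theorem \ref{exchange} as long as possible. The process stops, because $S_r$ has finitely many terms. The Hilbert function does not change before the first almost terminal ideal is reached. The tail never changes, by Proposition \ref{open}. Uniqueness is Proposition \ref{unique}.
\end{proof}

All the ideals $L_h$ have the same $L_h^{[1]}=:Q$. Let $B$ be the set of terms of $Q\cap S^{(1)}$, and let $q$ be the Hilbert function of $S^{(1)}/(Q\cap S^{(1)})$. Consider a function $h$ such that
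\begin{equation}\label{candidate}
\begin{gathered}
0\le\Delta h(t)-q(t)\le\#(B\cap S_t)\ \text{ for all }t,\\
\Delta h(t)=q(t)\ \text{ for }t>\nu_0,\qquad h(t)=p(t)\ \text{ for }t\gg0.
\end{gathered}
\end{equation}
Let $D_h\subseteq S^{(1)}$ be spanned by what remains of $B$ when the $\Delta h(t)-q(t)$ smallest terms are removed in each degree $t$.

\begin{lemma}\label{criterion}
A function $h$ belongs to $F(\tau)$ if and only if it satisfies \eqref{candidate} and $D_h$ is an ideal of $S^{(1)}$. In this case $L_h=D_hS$.
\end{lemma}

\begin{proof}
If $h\in F(\tau)$, use \eqref{count} and Lemmas \ref{delta} and \ref{segments}(i). Conversely, $D_hS$ is saturated and strongly stable, with Hilbert function $h$ and $(D_hS)^{[1]}=Q$. So it lies in $\cU$ and has tail $\tau$.
\end{proof}

The first part of the next proof splices two Hilbert functions where they cross, like the ideal graft of \cite{CLMR}.

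\begin{proposition}\label{lattice}
The set $F(\tau)$ is closed under pointwise minimum and has a largest element, so it is a lattice. If $h'\preceq h$ in $F(\tau)$, then $L_h\up L_{h'}$.
\end{proposition}

\begin{proof}
Let $h,h'\in F(\tau)$ and $g:=\min\{h,h'\}$. Each $\Delta g(t)$ lies between $\Delta h(t)$ and $\Delta h'(t)$, so $g$ satisfies \eqref{candidate}. Fix $t$ and assume, say, that $g(t)=h(t)$. Then $\Delta g(t)\ge\Delta h(t)$ and $\Delta g(t+1)\le\Delta h(t+1)$. Hence $(D_g)_t\subseteq(D_h)_t$ and $(D_h)_{t+1}\subseteq(D_g)_{t+1}$. So $D_g$ is an ideal and $g\in F(\tau)$.

The integer $d:=\sum_t(\Delta h(t)-q(t))$ is the same for all $h\in F(\tau)$, and $B$ has at least $d$ terms of degree $\le\nu_0$. Order $B$ first by degree and then by $<$, and remove its first $d$ terms. The rest spans an ideal. By Lemma \ref{criterion}, $F(\tau)$ contains
\begin{equation}\label{maximum}
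h_{\max}(t):=\min\Big\{\binom{n+t}{n},\ d+\sum_{s\le t}q(s)\Big\},
\end{equation}
and this function bounds every $h\in F(\tau)$.

Now let $h'\preceq h$, with $h'\ne h$. Let $t_2$ be the least degree with $\Delta h(t_2)<\Delta h'(t_2)$, and let $t_1$ be the largest degree below $t_2$ with $\Delta h(t_1)>\Delta h'(t_1)$. Then $h(t)>h'(t)$ for $t_1\le t<t_2$. Let $h''$ be obtained by subtracting $1$ from $h$ in these degrees. It satisfies \eqref{candidate} and $h'\preceq h''$. By induction, it suffices to show that $h''\in F(\tau)$ and $L_h\up L_{h''}$.

Let $a$ be the smallest term of $(D_h)_{t_2}$, and let $b$ be the largest term of degree $t_1$ in $D_{h'}\setminus D_h$. We have $a\notin D_{h'}$ and $(D_h)_{t_2-1}\subseteq D_{h'}$. So the terms of $D_h$ other than $a$ span an ideal $D^\circ$. For $j\ge1$ we have $x_ja\in D^\circ$ and $x_jb\in(D_{h'})_{t_1+1}\subseteq D^\circ$. Thus $D_{h''}=D^\circ+Kb$ is an ideal, and so is
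\[
D^\circ S+(\lambda a+s\,bx_0^{t_2-t_1})\,K[x_0]\qquad\text{for every }(\lambda:s)\in\PP^1 .
\]
This pencil starts at $L_h$, and its member with $\lambda=0$ has saturation $L_{h''}$. It is a step by Lemma \ref{deform}, applied with $\theta(ax_0^i):=bx_0^{t_2-t_1+i}$ and $\theta:=0$ on the other terms. Indeed $b\in Q$, so $1+s\theta$ preserves $L_h^{[k]}$ for $k\ge1$.
\end{proof}

\section{Connected components}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{open}, points of the same component have the same tail. By Corollary \ref{reach}, all the points with tail $\tau$ are joined to $L(\tau)$ inside $\cU$. This proves the first assertion, and \eqref{between} shows that $L(\tau)$ satisfies (i). Assertion (ii) is Proposition \ref{lattice}.

For (iii), take $X,Y\in\cC\cap\cW$ with $H_X,H_Y\succeq f$, and let $h:=\min\{H_X,H_Y\}$. Corollary \ref{reach} and Proposition \ref{lattice} give
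\[
X\up L_{H_X}\up L_h,\qquad Y\up L_{H_Y}\up L_h .
\]
By \eqref{between}, every point $Z$ on these chains lies in $\cW$ and satisfies $H_Z\succeq h\succeq f$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume $b\ge1$. Take $\nu=(b-1,\dots,b-1)$, so that $\cU=\{X:\reg(X)\le b\}$ by Lemma \ref{dictionary}. For $X\in\cU$ every $X_k$ is $b$-regular, hence $H_k(t)=\Delta^kp(t)$ for $t\ge b-1$. So there is at most one tail. Now apply Theorem B(iii) to the increasing set $\{X:\reg(X)\ge a,\ H_X\preceq g\}$.
\end{proof}

\begin{corollary}\label{consequences}
\begin{enumerate}[(i)]
\item The set of connected components of $\cU(\nu)$ does not depend on $K$.
\item The subschemes with a given Hilbert function, whose regularity and depth lie in given intervals, form a connected set.
\item The ideals of $S$ with an $m$-linear resolution and given Betti numbers form a connected subset of a Grassmannian of $S_m$.
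\end{enumerate}
\end{corollary}

\begin{proof}
(i) The components correspond to the terminal ideals, whose definition is combinatorial by Lemma \ref{delta} and \eqref{count}.

(ii) By Lemma \ref{dictionary}, the conditions $\depth S/I_X\ge e$ and $\reg(X)\le b$ define the set $\cU(\nu)$ with $\nu_k=-1$ for $k\le e-2$ and $\nu_k=b-1$ otherwise. On this set $H_k=\Delta^kH_X$ for $k\le e-2$, and the rest of the tail is determined by $p$. So the points with a given Hilbert function lie in one component. The two remaining bounds define an increasing set, and Theorem B(iii) applies.

(iii) Apart from $(x_0,\dots,x_n)^m$, the ideals with an $m$-linear resolution are the truncations $(I_X)_{\ge m}$ with $\reg(X)\le m$. Fixing their Betti numbers amounts to fixing the Hilbert polynomial. The map $X\mapsto(I_X)_m$ is a morphism on $\{\reg(X)\le m\}$, so Theorem A applies.
\end{proof}

\begin{remark}
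If all $\nu_k\ge r-1$, then $\cU=\Hilb$. The saturated lex-segment ideal has no admissible pair, so it is the terminal ideal. In this case \eqref{maximum} gives a largest Hilbert function on the whole Hilbert scheme. The largest Hilbert function on a single irreducible component is studied in \cite{BCR}.
\end{remark}

\appendix
\section{Algorithm and examples}

The proof of Proposition \ref{unique} computes $L(\tau)$ from the tail $\tau$. Start from $L^{[n]}=S$, and repeat the following for $k=n-1,\dots,0$.
\begin{enumerate}[1.]
\item Read $B_k$ and $H_{k+1}$ from $L^{[k+1]}$, and compute $N_k(t)$ for $\mu_k\le t\le\nu_k$ by \eqref{N}.
\item Remove from $B_k$ its $N_k(\mu_k)$ smallest terms of degree $\le\mu_k$.
\item For $\mu_k<t\le\nu_k$, remove its $N_k(t)-N_k(t-1)$ smallest terms of degree $t$.
\item Let $L^{[k]}$ be generated by the remaining terms.
\end{enumerate}
The output is $L(\tau)=L^{[0]}$.

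\begin{example}
Let $n=3$ and $p(t)=4t+1$. For $\nu=(2,2,2)$ we find $A_2=\emptyset$, $A_1=\{1,x_2,x_2^2,x_3\}$ and $A_0=\{x_2x_3\}$. So every $3$-regular scheme with this Hilbert polynomial is joined, through $3$-regular schemes, to
\[
(x_3^2,\ x_2^2x_3,\ x_1x_2x_3,\ x_2^3).
\]
For $\nu=(3,3,3)$ we find $A_1=\{1,x_2,x_2^2,x_2^3\}$ and $A_0=\{x_3,x_1x_3,x_1^2x_3\}$. The terminal ideal is $(x_3^2,x_2x_3,x_1^3x_3,x_2^4)$.
\end{example}

Corollary \ref{consequences}(ii) says that a Hilbert function stratum stays connected when the Betti table is confined to a rectangle. This fails for staircases with two corners.

\begin{example}\label{many}
Let $n=4$, $d\ge1$ and $m:=4d$. For $0\le s\le d$, let $Q_s\subset K[x_3,x_4]$ be the lex-segment ideal whose quotient has the Hilbert function
\[
h_s=(1,2,\dots,m-1,\ m-s,\ d+2s,\ d-s,\ 0,\dots).
\]
It exists because $m-s\ge d+2s\ge d-s$. It contains $s$ terms of degree $m-1$ and none of lower degree. Let $I_s\subset S$ be generated by the terms of $Q_sS^{(1)}$ of degree $\ge m$. This ideal is saturated and strongly stable. Its set $A_0$ consists of the above $s$ terms, $A_1=A_3=\emptyset$, and $A_2$ is counted by $h_s$. Writing $h_s(z)=\sum_t h_s(t)z^t$, the Hilbert series of $S/I_s$ is
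\[
\frac{h_s(z)}{(1-z)^3}+\frac{s\,z^{m-1}}{1-z}=\frac{h_0(z)}{(1-z)^3}.
\]
So all the $I_s$ have the same Hilbert function. They belong to $\cU(m-1,m-1,m+1,m+1)$, which by Lemma \ref{dictionary} is defined by
\[
\reg(X)\le m+2,\qquad\beta_{i,i+j}(I_X)=0\ \text{ for }i\ge2,\ j>m .
\]
For $I_s$ we have $H_1(m-1)=\binom{m+2}{3}-s$. Hence these ideals lie in $d+1$ distinct connected components.
\end{example}

\end{document}
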